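\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem{notation}[definition]{Notation}
\newtheorem*{DML}{Dynamical Mordell--Lang Conjecture}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
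\newcommand{\tX}{\widetilde{X}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{\textbf{Backward return sets of finite \'etale endomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
She Yang recently proved that the return set of a backward orbit on a semiabelian variety is a finite union of arithmetic progressions together with a very sparse set. We prove this for every finite \'etale endomorphism of every complex quasi-projective variety. The exceptional set has $O(\log^*n)$ elements up to $n$, which is optimal, and it is finite for almost every backward orbit.
\end{abstract}

\section{Introduction}

The dynamical Mordell--Lang (DML) conjecture of Ghioca and Tucker \cite{GT09} predicts the times at which an orbit can visit a subvariety.

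\begin{DML}
If $f$ is an endomorphism of a complex quasi-projective variety $X$, $x\in X(\CC)$, and $V\subseteq X$ is closed, then $\{n\in\NN\mid f^n(x)\in V\}$ is a finite union of arithmetic progressions.
\end{DML}

Here $0\in\NN$, a single integer counts as an arithmetic progression, and varieties are irreducible and reduced. The conjecture is a theorem for \'etale maps \cite{Bel06,BGT10}. Other known cases are surveyed in \cite{Xie26}.

This article concerns the opposite direction of time. A \emph{backward orbit} of $b\in X(\CC)$ is a sequence $(b_n)_{n\geq0}$ with $b_0=b$ and $f(b_{n+1})=b_n$. Its \emph{return set} to $V$ is $\{n\in\NN\mid b_n\in V\}$. Bell, Ghioca and Tucker asked whether this set is a finite union of arithmetic progressions \cite[Question 1.8]{BGT15}, and Xie conjectured that it is when $f$ is finite \cite[Conjecture 1.5*]{Xie18}. The earlier results closest to ours are the following.

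\begin{enumerate}
\item For every $f$, the return set is a finite union of arithmetic progressions together with a set of Banach density zero \cite[Theorem 1.7]{BGT15}.
\item Xie's conjecture holds for lifts of Frobenius on projective spaces \cite{Xie18}.
\item Yang disproved the conjecture with an isogeny of an abelian surface \cite[Proposition 1.10]{Yan26}. On the other hand, for surjective endomorphisms of semiabelian varieties the return set is always almost periodic \cite[Theorem 1.7]{Yan26}.
\end{enumerate}

In (iii), a subset of $\NN$ is \emph{very sparse} if its counting function grows more slowly than every iterate of the logarithm. It is \emph{almost periodic} if it is the union of a very sparse set and finitely many arithmetic progressions. Yang then posed the following question.

\begin{question}[{\cite[Question 1.11]{Yan26}}]\label{yangq}
For a finite endomorphism of a complex quasi-projective variety, is the return set of every backward orbit almost periodic?
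\end{question}

We answer it for all finite \'etale maps. The exceptional sets that occur have the following shape.

\begin{definition}\label{dap}
For a prime $p$, an element $t\in\ZZ_p$ and a real number $c>0$, put
\[
L(p,t,c)=\{n\in\NN\mid v_p(n-t)\geq cn\}.
\]
A subset of $\NN$ is \emph{$d$-almost periodic} if it has the form $P\cup E$, where $P$ is a finite union of arithmetic progressions and $E$ is contained in a finite union of sets $L(p,t,c)$ with $p\mid d$.
\end{definition}

\begin{remark}\label{easy}
Two elements $n<n'$ of $L(p,t,c)$ satisfy $n'-n\geq p^{cn}$. Hence $|E\cap[0,n]|=O(\log^*n)$, where $\log^*n$ is the number of times one must apply $\log$ to bring $n$ below $1$. In particular $d$-almost periodic sets are almost periodic. They are stable under finite unions, finite intersections, and the operations $A\mapsto(j+mA)\cap\NN$ for $j\in\ZZ$ and $m\geq1$.
\end{remark}

\begin{theorem}\label{main}
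Let $X$ be a quasi-projective variety over $\CC$ and let $f\colon X\to X$ be finite \'etale of degree $d$. For every backward orbit $(b_n)_{n\geq0}$ and every closed subset $V\subseteq X$, the set $\{n\in\NN\mid b_n\in V\}$ is $d$-almost periodic. In particular, apart from finitely many arithmetic progressions contained in it, it has $O(\log^*n)$ elements up to $n$.
\end{theorem}

Surjective endomorphisms of semiabelian varieties are finite \'etale, so Theorem \ref{main} contains Yang's theorem. (In that case the shape of $E$ can also be read off from Yang's proof.) The bound cannot be improved: the return set in Yang's counterexample is given by $n_0=0$ and $n_{i+1}=n_i+2^{n_i+1}$, and it has $\log^*n+O(1)$ elements up to $n$.

New examples include multiplication maps on abelian schemes, lifts of $[2]$ to the $\mathbb{G}_m$-torsor of a symmetric ample line bundle on an abelian variety, and skew products $(t,z)\mapsto(t^2,g_t(z))$ on $\mathbb{G}_m\times\mathbb{A}^r$, where $g$ is any automorphism of $\mathbb{A}^r$ over $\CC[t^{\pm1}]$. On many varieties no hypothesis on the finite map is needed.

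\begin{corollary}\label{kod}
Question \ref{yangq} has a positive answer on every smooth quasi-projective variety of non-negative logarithmic Kodaira dimension, and on every smooth projective variety which is not uniruled.
\end{corollary}

The exceptional set comes from special choices of preimages. We prove two statements to this effect. Give the set of backward orbits of $b$ the probability measure for which each $b_n$ is uniformly distributed in $f^{-n}(b)$.

\begin{proposition}\label{ae}
Let $X$, $f$ and $V$ be as in Theorem \ref{main}, and let $b\in X(\CC)$. For almost every backward orbit of $b$, the return set to $V$ is a finite union of arithmetic progressions.
\end{proposition}

\begin{theorem}\label{images}
Let $X$, $f$ and $V$ be as in Theorem \ref{main}, and let $b\in X(\CC)$. Then $\{n\in\NN\mid b\in f^n(V)\}$ is a finite union of arithmetic progressions.
\end{theorem}

Theorem \ref{images} settles a case of Xie's question \cite[Question 9.13(i)]{Xie26} about the times at which $f^n(V)$ meets another subvariety. For a counterexample of Lee and Nam to the general question, and for other positive cases, see \cite{YZ26}. Question \ref{yangq} remains open for general ramified maps.

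Yang's proof uses the group law of $X$ and the Mordell--Lang theorem, and neither is available to us. We first show that the deck transformations contracted by $f$ form a product $T$ of unipotent $p$-adic groups. This group plays the role of the rational Tate module. Contraction groups of self-covers were studied in \cite{Rei14,HLL21}; the point here is to exclude torsion, which we do with Browder's method of exponents \cite{Bro83}. We then prove a Manin--Mumford theorem for the action of $T$, uniformly along an $\ell$-adic orbit. Its proof is a non-commutative version of Boxall's Frobenius argument for primary torsion points \cite{Box95}. This reduces Theorem \ref{main} to the $\ell$-adic interpolation of \cite{Bel06,BGT10,Poo14} and a lemma of Yang on $p$-adic recurrences.

Section \ref{sec2} determines the structure of $T$, and Section \ref{sec3} contains the Manin--Mumford theorem. The results above are proved in Section \ref{sec4}.

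\section{Contraction groups of self-covers}\label{sec2}

In this section and the next, $X$ is a smooth complex quasi-projective variety and $f\colon X\to X$ is finite \'etale of degree $d$.

\begin{notation}\label{nota}
An \emph{$f$-cover} is a connected profinite \'etale Galois cover $\pi\colon\tX\to X$, together with a $\CC$-automorphism $F$ of $\tX$ such that $\pi F=f\pi$. Its Galois group $G$ is topologically finitely generated, because $\pi_1(X(\CC))$ is finitely generated.

The Galois group of $f^k\pi=\pi F^k$ is $G_k=F^{-k}GF^k$. Each $G_k$ is open of index $d$ in $G_{k+1}$. Let $\tG=\bigcup_{k\geq0}G_k$, with the topology in which each $G_k$ is open. Then $\varphi(g)=FgF^{-1}$ is a topological automorphism of $\tG$ with $\varphi(G)\subseteq G$. We put
\[
T=\{g\in\tG\mid\varphi^n(g)\to1\},\qquad N_k=T\cap G_k,\qquad N=N_0,\qquad Q=\bigcap_{n\geq0}\varphi^n(G).
\]
\end{notation}

The first lemma is due to Reid \cite{Rei14}. We recall the short proof.

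\begin{lemma}\label{reid}
The subgroups $N$ and $Q$ are closed, $G=N\rtimes Q$, $\varphi(Q)=Q$, and the groups $\varphi^n(N)$ shrink to $\{1\}$. Consequently $N_k=\varphi^{-k}(N)$, $G_k=N_k\rtimes Q$ and $\tG=T\rtimes Q$. The $N_k$ are compact open subgroups of $T$ which exhaust it, and $[N_1:N]=d$.
\end{lemma}

\begin{proof}
Let $G^{(j)}$ be the intersection of the open subgroups of $G$ of index at most $j$. These groups are open and normal, they form a neighbourhood basis of $1$, and $\varphi(G^{(j)})\subseteq G^{(j)}$. On the finite group $G/G^{(j)}$ the sequence $\varphi^{n!}$ is eventually a constant idempotent. So $\varphi^{n!}$ converges uniformly to a continuous idempotent endomorphism $e$ commuting with $\varphi$, and $G=\ker e\rtimes\operatorname{im}e$.

Large powers of $\varphi$ kill the image of $\ker e$ in $G/G^{(j)}$. Hence $\varphi^n(\ker e)$ shrinks to $\{1\}$ and $\ker e=N$. The group $\varphi(\operatorname{im}e)$ is closed in $\operatorname{im}e$, and it is dense because $\varphi^{n!}(q)\to q$ for $q\in\operatorname{im}e$. Thus $\varphi(\operatorname{im}e)=\operatorname{im}e$, and it follows that $\operatorname{im}e=Q$. The other assertions follow by applying $\varphi^{-k}$.
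\end{proof}

The aim of this section is the following structure theorem.

\begin{theorem}\label{structure}
We have $T=\prod_{p\mid d}T_p$ as a topological group, where $T_p$ is the group of $\QQ_p$-points of a unipotent algebraic group over $\QQ_p$.
\end{theorem}

We need a bound on the finite subgroups of $N$.

\begin{lemma}\label{rank}
If $N$ contains a subgroup $A\cong(\ZZ/p)^r$, then $r\leq2\dim X$.
\end{lemma}

\begin{proof}
The space $X(\CC)$ is homotopy equivalent to a finite CW complex of dimension at most $D=2\dim X$. The varieties $X_j=\tX/G^{(j)}$ determine finite covers of this complex. Let $C^\bullet$ be the direct limit of their cellular cochain complexes with coefficients in $\QQ_p/\ZZ_p$. Its cohomology is
\[
H^i=\varinjlim_jH^i(X_j(\CC),\QQ_p/\ZZ_p)=H^i_{\text{\'et}}(\tX,\QQ_p/\ZZ_p).
\]
Both $G$ and $F$ act on $H^i$ by automorphisms.

We claim that $N$ acts trivially. The group $H^i$ is the union of the images $M$ of the finite groups $H^i(X_j(\CC),\ZZ/p^s)$. Since $\varphi(G^{(j)})\subseteq G^{(j)}$, the map $F$ descends to an endomorphism of $X_j$. So $F^*$ maps $M$ injectively into itself, and some $F^m$ with $m\geq1$ acts trivially on $M$. The group $G^{(j)}$ also acts trivially on $M$. For $\nu\in N$ and large $n$ we have $F^{mn}\nu F^{-mn}\in G^{(j)}$. Hence $\nu$ acts trivially on $M$, which proves the claim.

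Now we follow Browder \cite{Bro83}. Each $C^i$ is a finite sum of copies of the module of locally constant functions $G\to\QQ_p/\ZZ_p$. As an $A$-module it is a direct limit of induced modules, so its Tate cohomology vanishes. Let $Z^i$ and $B^i$ be the groups of cocycles and coboundaries, and let $\varepsilon_i$ be the exponent of $\widehat H^{-1-i}(A,Z^i)$. We have $\widehat H^{-1-i}(A,Z^i)\cong\widehat H^{-2-i}(A,B^{i+1})$ and an exact sequence
\[
\widehat H^{-3-i}(A,H^{i+1})\longrightarrow\widehat H^{-2-i}(A,B^{i+1})\longrightarrow\widehat H^{-2-i}(A,Z^{i+1}).
\]
The left term is $H_{i+2}(A,H^{i+1})$, with trivial action on the coefficients. By the K\"unneth and universal coefficient theorems it is killed by $p$. Hence $\varepsilon_i$ divides $p\varepsilon_{i+1}$.

Since $\tX$ is connected, $Z^0=\QQ_p/\ZZ_p$, so $\widehat H^{-1}(A,Z^0)\cong\ZZ/p^r$ and $\varepsilon_0=p^r$. Since $Z^D=C^D$, we have $\varepsilon_D=1$. Therefore $r\leq D$.
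\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The group $T$ is totally disconnected and locally compact, and $\varphi$ is a contracting automorphism of it. We use two results about such groups.
\begin{enumerate}
\item The group is the direct product of a closed $\varphi$-stable torsion subgroup and finitely many groups of $\QQ_p$-points of unipotent groups, for various $p$. See \cite[Theorem B]{GW10} and \cite[Theorem 3.5(ii)]{Wan84}.
\item The group has a finite composition series of closed $\varphi$-stable subgroups. Every torsion composition factor is isomorphic to $\bigoplus_{n<0}S\times\prod_{n\geq0}S$ for a finite simple group $S$. See \cite[Theorems 3.3 and A]{GW10}.
\end{enumerate}
Suppose the torsion subgroup in (i) is nontrivial. The first nontrivial term of its composition series then contains $(\ZZ/p)^r$ for some $p$ and all $r$. A power of $\varphi$ moves each of these finite groups into $N$, contradicting Lemma \ref{rank}. So $T$ is a finite product of unipotent groups $T_p$.

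Compact subgroups of $T_p$ are pro-$p$. Therefore $N$ and $N_1$ are products of their $p$-parts, and $T_p\neq1$ exactly when $p$ divides $[N_1:N]=d$.
\end{proof}

Let $\ft_p$ be the Lie algebra of $T_p$. The map $\exp\colon\ft_p\to T_p$ is a bijection, and every continuous automorphism of $T$ is induced by automorphisms of the $\ft_p$. By its \emph{eigenvalues} we mean its eigenvalues on the $\ft_p$. Every closed subgroup of $T$ is the product of its $p$-parts. We call a subgroup \emph{algebraic} if it is $\prod_p\exp\fu_p$ for Lie subalgebras $\fu_p\subseteq\ft_p$. We record two elementary facts.

\begin{lemma}\label{closed}
Let $H\subseteq T$ be a closed subgroup, and let $U$ be the subgroup generated by all the groups $\exp(\QQ_pv)$ contained in $H$. Then $U$ is algebraic, and $H\subseteq N_kU$ for some $k$.
\end{lemma}

\begin{proof}
We may work in a single $T_p$. Let $\fu$ be the Lie algebra generated by the vectors $v$ in question. The group $U$ lies in $\exp\fu$ and maps onto $\fu/[\fu,\fu]$. Taking commutators, it maps onto every graded piece of the lower central series. So $U=\exp\fu$.

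The group $H$ normalizes $U$. The quotient $H/U$ is a closed subgroup of the unipotent group $\operatorname{Norm}(U)/U$, and it contains no subgroup $\exp(\QQ_pv)$ with $v\neq0$. If it were not compact, it would contain elements $\exp v_j$ with $\|v_j\|=p^{m_j}\to\infty$. Along a subsequence $p^{m_j}v_j\to v\neq0$, and then $\exp(\lambda v)=\lim(\exp v_j)^{\lambda p^{m_j}}\in H/U$ for every $\lambda\in\QQ_p$. This is a contradiction. So $H/U$ is compact, which gives the second assertion.
\end{proof}

\begin{lemma}\label{twist}
Let $U\subseteq T$ be algebraic and let $\alpha$ be a continuous automorphism of $U$.
\begin{enumerate}
\item If $1$ is not an eigenvalue of $\alpha$, then $u\mapsto u\,\alpha(u)^{-1}$ is a homeomorphism of $U$.
\item Let $r\geq1$. If no $r$-th root of unity other than $1$ is an eigenvalue of $\alpha$, then $u\mapsto u\,\alpha(u)\cdots\alpha^{r-1}(u)$ is a homeomorphism of $U$. Its inverse is jointly continuous in $\alpha$ and the argument.
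\end{enumerate}
\end{lemma}

\begin{proof}
In exponential coordinates each map has the form $v\mapsto Bv+R(v)$. Here $B$ is the invertible linear map $1-\alpha$ or $1+\alpha+\cdots+\alpha^{r-1}$, and $R(v)$ is a Lie polynomial without linear terms in the vectors $\alpha^iv$. Let $\fu^{(j)}$ be the lower central series. Then $B$ preserves each $\fu^{(j)}$, and $R(v)$ modulo $\fu^{(j+1)}$ depends only on $v$ modulo $\fu^{(j)}$. So $Bv+R(v)=z$ has a unique solution, which is reached from $0$ after a fixed number of iterations of $v\mapsto B^{-1}(z-R(v))$.
\end{proof}

\section{Manin--Mumford for self-covers}\label{sec3}

In this section we describe the translates of an $\ell$-adic orbit by $T$ which land in a given subvariety. We will use the following standard facts without further comment.

\begin{remark}\label{comp}
Let $\rho\colon\tX\to X$ be one of the covers $f^k\pi$. Let $W\subseteq X$ be closed and irreducible, with normalization $W^\nu$. The irreducible components of $\rho^{-1}(W)$ are the images of the connected components of $W^\nu\times_X\tX$. They are exactly the irreducible closed subsets of $\tX$ with image $W$, and $G_k$ permutes them transitively. A point above a smooth point of $W$ lies on only one of them.
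\end{remark}

We first construct a suitable cover with a Frobenius element.

\begin{proposition}\label{frob}
Let $b\in X(\CC)$. There are a prime $\ell$ and an identification $\CC=\overline{\QQ}_\ell$ under which $X$ and $f$ are defined over $\QQ_\ell$, with the following property. After replacing $f$ by an iterate, there are an $f$-cover $(\pi,F)$, a point $x_0\in\tX(\CC)$ and an automorphism $\sigma$ of the scheme $\tX$ such that, with $x_n=F^{-n}x_0$:
\begin{enumerate}
\item $f(\pi(x_0))=f(b)$;
\item $\sigma$ lies over the automorphism of $X$ induced by an element of $\operatorname{Gal}(\overline{\QQ}_\ell/\QQ_\ell)$, commutes with $F$, and fixes $x_0$;
\item no power $\sigma^m$ with $m\geq1$ commutes with a nontrivial element of $T$;
\item for every closed $Z\subseteq\tX$, the set $\{n\in\NN\mid x_n\in Z\}$ is a finite union of arithmetic progressions;
\item for every closed $W\subseteq X$, only finitely many irreducible components of $\pi^{-1}(W)$ meet $\{x_n\mid n\in\NN\}$;
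\item $Q$ acts faithfully on $T$ by conjugation.
\end{enumerate}
\end{proposition}

By (ii), conjugation by $\sigma$ is a continuous automorphism of $\tG$ commuting with $\varphi$. It therefore preserves $G_k$, $T$, $N_k$ and $Q$. We write $\sigma(g)=\sigma g\sigma^{-1}$.

\begin{proof}
Spread out $X$, $f$ and $b$ over a finitely generated subring of $\CC$, keeping $X$ smooth and $f$ finite \'etale. By Cassels' theorem \cite{Cas76}, this ring embeds in $\ZZ_\ell$ for some prime $\ell\geq3$. Extend the embedding to an isomorphism $\CC\cong\overline{\QQ}_\ell$. We obtain a smooth model $\cX$ over $\ZZ_\ell$, with $f$ finite \'etale on it and $b\in\cX(\ZZ_\ell)$. Since $\cX(\FF_\ell)$ is finite, after replacing $f$ by an iterate we may assume that $f$ fixes the reduction of $f(b)$.

Let $\cO$ be the ring of integers of the maximal unramified extension of $\QQ_\ell$. Let $\pi\colon\widetilde{\cX}\to\cX_{\cO}$ be the universal profinite \'etale cover, and put $\tX=\widetilde{\cX}\otimes_{\cO}\overline{\QQ}_\ell$. A connected finite \'etale cover of $\cX_{\cO}$ is regular and has an $\cO$-point above $b$, so its generic fibre is geometrically connected. Hence $\tX$ is connected.

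Choose $z\in\widetilde{\cX}(\cO)$ above $f(b)$, and let $\bar z$ be its reduction. Since $f\pi$ is again a universal cover, $f$ has a unique lift to an $\cO$-automorphism $F$ of $\widetilde{\cX}$ fixing $\bar z$. Let $\sigma$ be the deck transformation of $\widetilde{\cX}\to\cX$ which induces the Frobenius of $\cO$ and preserves the section $z$. Then $\sigma F\sigma^{-1}$ is another lift of $f$ fixing $\bar z$, so it equals $F$. Extending the Frobenius to $\overline{\QQ}_\ell$, we let $\sigma$ act on $\tX$. Put $x_0=F^{-1}z$. Then (i) and (ii) hold. Moreover, every $x_n$ reduces to $\bar z$ and is fixed by $\sigma$, so $\pi(x_n)\in\cX(\ZZ_\ell)$.

For (iii), suppose $\sigma^m$ commutes with $t\in T$. Then it commutes with every $\varphi^{-j}(t)$. So the points $\pi(\varphi^{-j}(t)\bar z)$ lie in the finite set $\cX(\FF_{\ell^m})$. As $\tG$ acts freely on $\widetilde{\cX}(\overline{\FF}_\ell)$, the elements $\varphi^{-j}(t)$ lie in finitely many cosets of $N$, hence in a single $N_k$. Thus $t\in\bigcap_j\varphi^j(N_k)=\{1\}$.

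For (iv) and (v), write the completed local ring of $\cX$ at $\pi(\bar z)$ as $\ZZ_\ell[[y_1,\dots,y_r]]$. The ring $\widehat{\cO}[[y]]$ is strictly henselian, so its spectrum maps to $\widetilde{\cX}$ with the closed point going to $\bar z$. Let $\cA=\CC_\ell\langle s_1,\dots,s_r\rangle$ be the Tate algebra. Substituting $y=\ell s$ gives a morphism
\[
\iota\colon\Spec\cA\longrightarrow\tX.
\]
If $\ell\xi_n$ is the vector of $y$-coordinates of $\pi(x_n)$, then $\xi_n\in\ZZ_\ell^r$ and $\iota(\xi_n)=x_n$.

The \'etale map $f$ induces an automorphism of $\ZZ_\ell[[y]]$. Rescaling its inverse gives $\Phi\in\ZZ_\ell\langle s\rangle^r$ with $\xi_{n+1}=\Phi(\xi_n)$, and $\Phi$ is an invertible affine map modulo $\ell$. So $\Phi^m$ is the identity modulo $\ell$ for some $m\geq1$. Since $\ell\geq3$, Poonen's theorem \cite{Poo14} says that $\Phi^{mn}(s)$ is then given by a tuple of power series in $\ZZ_\ell\langle s,n\rangle$. By Strassmann's theorem, an element of $\cA$ vanishes at $\xi_{j+mn}$ either for all $n$ or for finitely many $n$. Applying this to the ideal of $\iota^{-1}(Z)$ proves (iv).

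In (v) we may assume that $W$ is irreducible. The scheme $W^\nu\times_X\Spec\cA$ is finite over the Noetherian scheme $\Spec\cA$, so it has finitely many connected components. Hence its image meets only finitely many connected components of $W^\nu\times_X\tX$. This proves (v).

Finally, let $C$ be the centralizer of $T$ in $Q$. It is a closed normal subgroup of $\tG$, normalized by $F$ and $\sigma$. Replacing $\tX$ by $\tX/C$ leaves $T$ unchanged, replaces $Q$ by $Q/C$, and preserves (i)--(v). This gives (vi).
\end{proof}

We fix these data for the rest of the section. Properties (i)--(vi) persist if $\sigma$ is replaced by a positive power.

\begin{theorem}\label{MM}
Let $V\subseteq X$ be closed. There are finitely many elements $a_i\in T$, algebraic subgroups $U_i\subseteq T$ and closed subsets $Z_i\subseteq\tX$ such that, for all $w\in T$ and $n\in\NN$,
\[
\pi(wx_n)\in V\iff\text{for some $i$, both }w\in Na_iU_i\text{ and }x_n\in Z_i.
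\]
\end{theorem}

Let $W\subseteq X$ be closed and irreducible, and let $\tW$ be a component of $\pi^{-1}(W)$. The stabilizer of $\tW$ in $\tG$ meets each $G_k$ in a closed subgroup. We denote by $U(\tW)$ the algebraic group which Lemma \ref{closed} attaches to the stabilizer of $\tW$ in $T$. Then $U(\gamma\tW)=\gamma U(\tW)\gamma^{-1}$ for every $\gamma$ in the group generated by $\tG$ and $\sigma$.

\begin{lemma}\label{stab}
There is $k$, depending only on $W$, such that the stabilizer of $\tW$ in $\tG$ is contained in $G_kU(\tW)$.
\end{lemma}

\begin{proof}
By (vi), $Q$ is a compact subgroup of $\prod_p\operatorname{GL}(\ft_p)$. So it has an open subgroup which is a finite product of pro-$p$ groups of finite rank \cite{DDMS}. Every closed subgroup of such a product is finitely generated and has open Frattini subgroup. Applying this to the closure of the union of a chain, we see that ascending chains of closed subgroups of $Q$ are stationary.

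Let $H$ be the stabilizer. The images of the compact groups $H\cap G_k$ in $\tG/T=Q$ form such a chain. Hence $H=(H\cap G_k)(H\cap T)$ for large $k$, and Lemma \ref{closed} gives $H\subseteq G_kU(\tW)$ after enlarging $k$. The same $k$ works for every component, since the components are conjugate under $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MM}]
It suffices to find finitely many pairs $(a,U)$ such that, whenever $\pi(wx_n)\in V$, one of them satisfies
\begin{equation}\label{goal}
w\in NaU\qquad\text{and}\qquad\pi(aUx_n)\subseteq V.
\end{equation}
Indeed, we can then take $Z_i=\bigcap_{u\in U_i}(a_iu)^{-1}\pi^{-1}(V)$. By Noetherian induction we may assume that $V$ is irreducible, and we may discard the points of any one proper closed subset of $V$.

\medskip
\emph{Step 1: choice of constants.} Conjugation by $\sigma$ preserves $N$, so it preserves a lattice in each $\ft_p$. After replacing $\sigma$ by a power, we may assume that it preserves $V$ and is the identity modulo $p^2$ on each of these lattices. This has three consequences for the action on $T$.
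\begin{itemize}
\item The automorphisms $\sigma^{d^j}$ tend to the identity as $j\to\infty$.
\item For $m\geq1$, the automorphisms $\sigma$ and $\sigma^m$ preserve the same algebraic subgroups, because $\sigma=\exp(m^{-1}\log\sigma^m)$ on $\ft_p$.
\item The closure of $\{\sigma^m\mid m\geq1\}$ is compact, and none of its elements has a root of unity other than $1$ as an eigenvalue.
\end{itemize}
By (iii), $1$ is not an eigenvalue of $\sigma$.

Let $k$ be given by Lemma \ref{stab} for $V$. Note that
\[
(h\sigma^m)^p=h\,\sigma^m(h)\cdots\sigma^{(p-1)m}(h)\,\sigma^{pm}\qquad\text{and}\qquad h\sigma h^{-1}=h\,\sigma(h)^{-1}\sigma.
\]
By Lemma \ref{twist} and compactness, there is $k'\geq k$ such that for all $h\in T$, all $m\geq1$ and all primes $p\mid d$,
\begin{align}
(h\sigma^m)^p\in N_k\sigma^{pm}&\implies h\in N_{k'},\label{root}\\
h\sigma h^{-1}\in N_k\sigma&\implies h\in N_{k'}.\label{lang}
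\end{align}
We discard the points of $V$ which $f^{k'}$ maps to singular points of $f^{k'}(V)$. They form a proper closed subset.

Now let $y=wx_n$ lie above a remaining point of $V$, and let $\tV$ be a component of $\pi^{-1}(V)$ through $y$. Put
\[
U_y=U(\tV),\qquad U=w^{-1}U_yw,\qquad\tau=w\sigma w^{-1}.
\]
The element $\tau$ fixes $y$, and $\tau^m=w\,\sigma^m(w)^{-1}\sigma^m\in T\sigma^m$.

\medskip
\emph{Step 2: two observations.} Let $m\geq1$.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma\in N_{k'}\sigma^m$ and $y\in\gamma\tV$, then $\gamma\tV=\tV$.
\item If $\gamma\in T\sigma^m$ and $\gamma\tV=\tV$, then $\gamma\in N_k\sigma^mU_y$.
\end{enumerate}
In (a), both $\tV$ and $\gamma\tV$ are components of $(f^{k'}\pi)^{-1}(f^{k'}(V))$. They contain $y$, which lies above a smooth point of $f^{k'}(V)$, so they are equal.

For (b), choose $g\in G$ with $g\sigma^m\tV=\tV$. Then $(g\sigma^m)^{-1}\gamma$ lies in $\tG$ and stabilizes $\tV$, so it lies in $G_kU_y$. Hence $\gamma=g'\sigma^mu$ with $g'\in G_k$ and $u\in U_y$. As $\gamma\in T\sigma^m$, we get $g'\in T\cap G_k=N_k$.

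\medskip
\emph{Step 3: $\tau$ stabilizes $\tV$.} For $m$ a large power of $d$ we have $\tau^m\in N\sigma^m$. By (a), $\tau^m$ stabilizes $\tV$, so it normalizes $U_y$. Thus $\sigma^m$ normalizes $U$. By Step 1, $\sigma$ normalizes $U$, and so $\tau$ normalizes $U_y$.

It remains to remove the prime factors of the exponent one at a time. Suppose that $p\mid d$ and that $\tau^{pm}$ stabilizes $\tV$. By (b), the coset
\[
\tau^{pm}U_y=w\,U\sigma^{pm}\,w^{-1}
\]
meets $N_k\sigma^{pm}$. By Lemma \ref{twist}(ii) applied to $U$, every element of $U\sigma^{pm}$ is the $p$-th power of an element of $U\sigma^m$. So there is $\gamma\in wU\sigma^mw^{-1}=\tau^mU_y$ with $\gamma^p\in N_k\sigma^{pm}$. By \eqref{root}, $\gamma\in N_{k'}\sigma^m$. Since $\gamma\tV=\tau^m\tV$ contains $y$, observation (a) gives $\tau^m\tV=\tV$. After finitely many steps we reach $\tau\tV=\tV$.

\medskip
\emph{Step 4: conclusion.} By (b), the coset $\tau U_y=wU\sigma w^{-1}$ meets $N_k\sigma$. By Lemma \ref{twist}(i) applied to $U$, every element of $U\sigma$ has the form $u\sigma u^{-1}$ with $u\in U$. So there is $h\in wU=U_yw$ with $h\sigma h^{-1}\in N_k\sigma$. By \eqref{lang}, $h\in N_{k'}$.

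We have $hx_n\in U_yy\subseteq\tV$. Thus $h^{-1}\tV$ is a component of $\pi^{-1}\bigl(f^{-k'}(f^{k'}(V))\bigr)$ which contains $x_n$. By (v), there are finitely many such components as $n$ varies. Since $U=h^{-1}U_yh=U(h^{-1}\tV)$, the group $U$ belongs to a finite list independent of $w$ and $n$.

Fix representatives of the finitely many cosets in $N\backslash N_{k'}$, and let $a$ be the representative of $Nh$. Then $w\in hU\subseteq NaU$, and
\[
\pi(aUx_n)=\pi(hUx_n)=\pi(U_yy)\subseteq V.
\]
This is \eqref{goal}.
\end{proof}

\section{DML for backward orbits}\label{sec4}

In this section we prove the results stated in the Introduction. We begin with a reduction common to all of them.

\begin{lemma}\label{reduce}
In Theorem \ref{main} (with $b=b_0$), Proposition \ref{ae} and Theorem \ref{images}, we may assume that $X$ is smooth and that the conclusions of Proposition \ref{frob} hold for $f$ and $b$.
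\end{lemma}

\begin{proof}
We may replace $f$ by an iterate $f^m$, provided that we treat all closed sets $V$. Indeed, $(b_n)\mapsto(b_{mn})$ is a measure-preserving bijection between the backward orbits of $b$ under $f$ and those under $f^m$. For $0\leq i<m$ we have
\[
b_{mn-i}\in V\iff b_{mn}\in f^{-i}(V),\qquad\qquad f^{mn+i}(V)=f^{mn}(f^i(V)),
\]
and $f^i(V)$ is closed. Remark \ref{easy} then applies.

Stratify $X$ by its smooth locus, the smooth locus of its reduced singular locus, and so on. Since $f$ is \'etale, each stratum is its own preimage. So $f$ restricts to a finite \'etale self-map of degree $d$ of each stratum, and it permutes the connected components. After passing to an iterate, the component $Y$ containing $b$ satisfies $f^{-1}(Y)=Y$. We replace $X$ by $Y$ and $V$ by $V\cap Y$, and then apply Proposition \ref{frob}.
\end{proof}

From now on we are in this situation, and $a_i$, $U_i$, $Z_i$ are given by Theorem \ref{MM}.

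\begin{lemma}\label{param}
There is $w_*\in T$ such that the formula
\[
b_n=\pi\bigl(\varphi^{-n}(w)\,x_n\bigr)
\]
defines a bijection from the coset $Nw_*$ onto the set of backward orbits of $b$. It carries the normalized Haar measure to the measure of Proposition \ref{ae}.
\end{lemma}

\begin{proof}
By Proposition \ref{frob}(i), $\pi^{-1}(b)$ is contained in $G_1x_0=QN_1x_0$. So $b=\pi(w_*x_0)$ for some $w_*\in N_1$, and $\pi^{-1}(b)=QNw_*x_0$. Since $\varphi(Q)=Q\subseteq G$, we get
\[
f^{-n}(b)=\pi\bigl(F^{-n}\pi^{-1}(b)\bigr)=\{\pi(\varphi^{-n}(w)x_n)\mid w\in Nw_*\}.
\]
As $\tG$ acts freely on $\tX(\CC)$, two elements $w$ and $w'$ give the same point exactly when $w'\in\varphi^n(N)w$. This identifies $f^{-n}(b)$ with $\varphi^n(N)\backslash Nw_*$, compatibly with $f$. We conclude by passing to the inverse limit.
\end{proof}

Put $B_i=\{n\in\NN\mid x_n\in Z_i\}$. By Proposition \ref{frob}(iv), this is a finite union of arithmetic progressions. By Theorem \ref{MM}, the return set of the backward orbit with parameter $w$ is
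\begin{equation}\label{formula}
\bigcup_i\bigl(A_i(w)\cap B_i\bigr),\qquad\text{where }A_i(w)=\{n\in\NN\mid\varphi^{-n}(w)\in Na_iU_i\}.
\end{equation}

To study $A_i(w)$ we use Yang's result on $p$-adic recurrences \cite[Lemma 3.5 and Corollary 3.7]{Yan26}. We include the argument in order to record the form of the exceptional set. A \emph{recurrence sequence} means a finite sum $\sum_jP_j(n)\lambda_j^n$ with $P_j\in\overline{\QQ}_p[n]$ and $\lambda_j\in\overline{\QQ}_p^{\times}$.

\begin{lemma}\label{lrs}
If $(y_n)$ is a recurrence sequence with values in $\QQ_p$, then $\{n\in\NN\mid y_n\in\ZZ_p\}$ is $p$-almost periodic.
\end{lemma}

\begin{proof}
Let $K/\QQ_p$ be a finite extension containing the data, with uniformizer $\varpi$. For a unit $\alpha\in K$ and a suitable $D\geq1$, the function $n\mapsto\alpha^{Dn}$ is given by an element of $K\langle n\rangle$. After restricting to residue classes, we may therefore assume that $y_n=\sum_{j=1}^s\varpi^{e_jn}g_j(n)$, with integers $e_1<\cdots<e_s$ and nonzero $g_j\in K\langle n\rangle$.

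If $s=0$ or $e_1>0$, then $y_n\in\ZZ_p$ for all large $n$. If $e_1=0$, then for large $n$ the condition is $|g_1(n)|\leq1$. This is periodic, since $g_1$ is uniformly continuous on $\ZZ_p$.

If $e_1<0$, then $y_n\in\ZZ_p$ forces $|g_1(n)|=O(|\varpi|^n)$. Let $t_1,\dots,t_r$ be the zeros of $g_1$ in $\ZZ_p$, listed with multiplicity. The quotient $g_1(n)/\prod_j(n-t_j)$ is continuous and nowhere zero on $\ZZ_p$, so it is bounded away from zero. Hence there is $c>0$ such that all large solutions lie in $\bigcup_jL(p,t_j,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{formula} and Remark \ref{easy}, it suffices to show that each $A_i(w)$ is $d$-almost periodic. The set $Na_iU_i$ is the product of its $p$-parts, so we may treat one prime $p\mid d$ at a time. Let $N^{(p)}$, $a$, $U=\exp\fu$ and $w$ now denote the $p$-parts of $N$, $a_i$, $U_i$ and $w$.

Since $\ft_p$ is nilpotent, there are $v_1,\dots,v_r\in\ft_p$ giving a chain of subalgebras $\fu\oplus\QQ_pv_1\oplus\cdots\oplus\QQ_pv_j$ from $\fu$ to $\ft_p$, each an ideal of the next. The map
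\[
\QQ_p^r\times U\longrightarrow T_p,\qquad(s,u)\longmapsto\exp(s_rv_r)\cdots\exp(s_1v_1)\,u
\]
is a polynomial bijection with polynomial inverse. Projection to the first factor gives an open polynomial map $\psi\colon T_p\to\QQ_p^r$ whose fibres are the cosets $tU$.

The set $\psi(N^{(p)}a)$ is compact and open, so it is a finite union of polydiscs. We have $\varphi^{-n}(w)\in N^{(p)}aU$ exactly when $\psi(\varphi^{-n}(w))$ lies in one of them. The exponential coordinates of $\varphi^{-n}(w)$ are recurrence sequences, and so is every polynomial in them. Membership in a polydisc is therefore a finite conjunction of conditions of the form treated in Lemma \ref{lrs}. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kod}]
We check that every finite endomorphism $f$ is \'etale. In the first case this is Iitaka's theorem that a dominant endomorphism of a smooth variety with $\overline{\kappa}\geq0$ is \'etale \cite[Chapter 11]{Iit82}. In the second case $K_X$ is pseudo-effective \cite{BDPP}. If $R$ is the ramification divisor, then $K_X\sim(f^n)^*K_X+\sum_{j<n}(f^j)^*R$. If $R\neq0$, this gives $K_X\cdot H^{\dim X-1}\geq n$ for an ample divisor $H$ and every $n$, which is absurd.
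\end{proof}

\begin{proof}[Proof of Proposition \ref{ae}]
If $U_i=T$, then $A_i(w)=\NN$. By \eqref{formula}, it suffices to show that otherwise $A_i(w)$ is finite for almost every $w\in Nw_*$.

A proper subalgebra of a nilpotent Lie algebra lies in an ideal of codimension one. So for some $p$ there is a surjective continuous homomorphism $\chi\colon T\to\QQ_p$ which is trivial on $U_i$. By compactness, there is $k\geq1$ such that $N_k$ contains the $p$-th roots of all elements of $N$. Applying $\varphi^{-j}$, we get $\chi(N_{j+k})\supseteq p^{-1}\chi(N_j)$ for all $j\geq0$.

The element $\varphi^{-n}(w)$ is uniformly distributed in a coset of $N_n$, while $\chi(Na_iU_i)$ is a coset of $\chi(N)$. Hence the probability that $n\in A_i(w)$ is at most
\[
[\chi(N_n):\chi(N)]^{-1}\leq p^{-\lfloor n/k\rfloor}.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

Theorem \ref{images} needs one more lemma.

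\begin{lemma}\label{grass}
Let $\alpha\in\operatorname{GL}_r(\QQ_p)$, let $\fu\subseteq\QQ_p^r$ be a subspace, and let $\Omega\subseteq\QQ_p^r$ be compact and open. Then $\{n\in\NN\mid\alpha^n(\fu)\cap\Omega\neq\emptyset\}$ is a finite union of arithmetic progressions.
\end{lemma}

\begin{proof}
The subspaces of dimension $\dim\fu$ which meet $\Omega$ form an open and closed subset of the compact Grassmannian. This subset is at positive distance from its complement. Using the Pl\"ucker embedding, it is enough to prove the following. For a linear automorphism $\beta$, a vector $v\neq0$ and $\varepsilon>0$, there is $m\geq1$ such that the lines through $\beta^nv$ and $\beta^{n+m}v$ are within $\varepsilon$ of each other for all large $n$.

Over a finite extension of $\QQ_p$, decompose the space according to the absolute values of the eigenvalues of $\beta$. Let $v'$ be the nonzero component of $v$ with the largest absolute value, and let $\lambda$ be an eigenvalue on that summand. On this summand $\theta=\lambda^{-1}\beta$ has eigenvalues of absolute value $1$. So $\theta$ is an isometry for a suitable norm, and it has positive powers arbitrarily close to the identity. Since $\lambda^{-n}\beta^nv-\theta^nv'\to0$, the assertion follows.
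\end{proof}

\begin{proof}[Proof of Theorem \ref{images}]
We have $b\in f^n(V)$ exactly when $f^{-n}(b)$ meets $V$. By Lemma \ref{param} and Theorem \ref{MM}, this happens exactly when, for some $i$,
\[
n\in B_i\qquad\text{and}\qquad N_n\varphi^{-n}(w_*)\cap Na_iU_i\neq\emptyset.
\]
For large $n$ we have $Na_i\subseteq N_n$. The second condition then says that $N_n\varphi^{-n}(w_*)$ meets $U_i$, that is, that $Nw_*$ meets $\varphi^n(U_i)$. This can be checked one prime at a time. In exponential coordinates it is the condition of Lemma \ref{grass}, with $\Omega$ the logarithm of the $p$-part of $Nw_*$. Finite unions of arithmetic progressions are stable under finite unions, finite intersections and changes of finitely many elements, so the theorem follows.
\end{proof}

\end{document}
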